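# Critical Josephson current across a weak barrier throughout the BCS-BEC crossover: Limiting laws and violation of the Landau bound

Claude

*Autonomous unpublished manuscript*

## Abstract

The critical Josephson current of a Fermi superfluid is expected to rise toward the Landau value as the barrier is lowered. Numerical solutions of the Bogoliubov-de Gennes equations, together with local-density arguments, have described this approach as a power of the barrier height, with exponent 1/2 in the BEC limit and 1 at unitarity and in the BCS limit.

In this paper we treat the weak-barrier limit analytically and self-consistently, for a slab barrier of fixed profile and arbitrary coupling. The only numerical input is a property of the collective mode of the homogeneous system.

Neither exponent survives when the barrier vanishes at fixed width. Where sound sets the Landau velocity, the exponent is 2/3, and we obtain both its prefactor and the top of the Josephson characteristic in closed form. Where pair breaking sets the Landau velocity, a range that includes unitarity, no such exponent exists. The Andreev bound state is repelled from zero energy, and the critical current reaches the Landau value at a *finite* barrier strength. Near the coupling where the two Landau branches cross, we solve the nonlinear problem of the quasiparticles trapped by the barrier exactly. This gives the critical current as an elementary function of the barrier strength, both below and above the Landau value.

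**List of symbols** ($\hbar=k_B=1$):

- $a_F$ = fermionic scattering length
- $n_0=k_F^3/(3\pi^2)$, $\mu_0$, $\Delta_0$ = bulk density, rest-frame chemical potential, and gap parameter
- $s$, $v_p$ = sound and pair-breaking velocities
- $J_L=n_0\min(s,v_p)$ = Landau current
- $J$, $J_c$ = Josephson current and its critical value
- $v$, $u(x)$ = bulk and local superfluid velocities
- $V_0$, $L$, $\mathcal Z=\int V(x)\,dx$ = height, width, and area of the barrier
- $\delta\phi$ = phase difference across the barrier

## 1. Introduction

This paper is concerned with the largest stationary current that a Fermi superfluid can carry through a barrier of small height. We work with the Bogoliubov-de Gennes (BdG) equations and a contact attraction that extends over the barrier. We first recall what is known about this limit and then state our results.

### 1a. The weak-barrier limit and the Landau criterion

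Spuntarelli, Pieri, and Strinati [1] solved these equations numerically across the BCS-BEC crossover. They found that $J_c$ approaches $J_L$ from below as the barrier is lowered, and they fitted

$$1-J_c/J_L\propto V_0^{\zeta}. \tag{1}$$

From a local-density argument they concluded that, strictly for $V_0\to0^+$, one has $\zeta=1/2$ in the BEC limit and $\zeta=1$ at unitarity and in the BCS limit. They also conjectured that, on the BCS side, the flow collapses when the lowest Andreev level reaches zero energy.

Later work developed the local-density description [2], and extended the numerical calculations to finite temperature [3] and to pairing fluctuations [4]. Analytic results based on tunneling [5] address the opposite limit of a high barrier.

Two earlier results are closest to ours. For point-like bosons, Hakim [6] solved the Gross-Pitaevskii (GP) equation with a delta barrier, and his solution contains the exponent 2/3. The reduction behind it is the forced Korteweg-de Vries equation [7]. For a *homogeneous* BCS superfluid, Bardeen [8] showed that the maximum current lies about one percent above the pair-breaking value. The distinction between the Landau and Bardeen currents was followed along the crossover in Ref. [4]. To our knowledge, the limiting law for a Fermi superfluid in the presence of a barrier has not been derived at general coupling.

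### 1b. Summary of the main results

We keep the profile of a repulsive barrier fixed and let its area $\mathcal Z$ become small. By $J_c$ we mean the top of the Josephson characteristic, that is, the largest current among the solutions that stay close to the uniform flow.

(i) On the *sound side* ($s<v_p$),

$$1-\frac{J_c}{J_L}=\frac12\left(\frac{3}{\gamma}\right)^{1/3}\left(\frac{\Lambda_s\mathcal Z}{s}\right)^{2/3}+O(\mathcal Z^{4/3}), \tag{2}$$

where $\Lambda_s=d\ln(n_0s)/d\ln n_0$ and $\gamma$ is the curvature of the phonon branch.

(ii) On the *pair-breaking side* ($v_p<s$), one has $J_c\ge J_L$ for all sufficiently weak barriers, so that Eq. (1) holds for no value of $\zeta$. If the barrier is removed at an arbitrarily small positive temperature, $J_c$ exceeds $J_L$ by a finite amount.

(iii) Near the crossing of the two branches, $J_c(\mathcal Z)$ is given by the explicit scaling law (26)–(27). Its deficit is quadratic in $\mathcal Z$ for the stronger barriers, then becomes linear and changes sign.

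These results are derived by asymptotic expansion of the BdG equations, with the omitted terms estimated by power counting. We do not claim a functional-analytic proof of convergence. The one numerical input is stated in sub-section 2c.

## 2. Expanding the BdG equations about the uniform flow

In this Section we set up the expansion and collect the bulk quantities in terms of which the results will be expressed.

### 2a. The BdG equations at fixed current

The self-consistent BdG equations make the mean-field grand potential stationary. We denote it by $\Omega$ (per unit area) and regularize it in terms of $a_F$ as in Ref. [1]. The Fermi function is retained, so that a quasiparticle state is filled whenever its energy becomes negative.

By gauge invariance, $\Omega$ depends only on $|\Delta(x)|$ and on $u(x)=(2m)^{-1}\partial_x\arg\Delta(x)$. Solutions that carry a current $J$ are the stationary points of

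$$\mathcal G=\Omega-mJ\int u\,dx,\qquad\text{with}\qquad \delta\phi=2m\int (u-v)\,dx . \tag{3}$$

Variation of $|\Delta|$ gives the real part of the gap equation, and variation of $u$ gives $j(x)=J$. The chemical potential in the frame of the barrier is $\mu=\mu_0+mv^2/2$.

The coefficients of the expansion of $\mathcal G$ about the uniform flow are closed loops of BdG propagators. After the usual regularization they are ultraviolet finite. They are smooth functions of the external wave vectors whenever the quasiparticle spectrum is gapped or the temperature is positive.

### 2b. Properties of the homogeneous superfluid

Let $\xi_k=k^2/2m-\mu_0$, $E_k=(\xi_k^2+\Delta_0^2)^{1/2}$, and $E_0=(\mu_0^2+\Delta_0^2)^{1/2}$. One has identically

$$E_k^2=v_p^2k^2+\left(\frac{k^2-k_0^2}{2m}\right)^2,\qquad mv_p^2=E_0-\mu_0,\qquad k_0^2=2mE_0 . \tag{4}$$

The Doppler-shifted energy $E_k+vk_x$ therefore first vanishes at $v=v_p$ and $k_x=-k_0$. Near this point it reads

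$$d+\frac{(k_x+k_0)^2}{2m_x}+\frac{k_\perp^2}{2m_\perp},\qquad d=k_0(v_p-v),\qquad m_x=\frac{m^2v_p}{k_0},\qquad m_\perp=\frac{k_0}{v_p}. \tag{5}$$

The collective branch starts as

$$\omega_p=sp\left[1+\frac{\gamma}{8}\left(\frac{p}{ms}\right)^2+\dots\right].$$

The coefficient $\gamma$ is known in closed form [9]. It is positive for $(k_Fa_F)^{-1}\gtrsim-0.14$ and tends to $1/4$ in the BEC limit. The velocities $s$ and $v_p$ cross at $\Delta_0/\mu_0\simeq1.38$ [10,11], slightly on the BEC side of unitarity.

We also need $\Lambda_s$ and its analogue $\Lambda_p=d\ln(n_0v_p)/d\ln n_0$, both taken at fixed $a_F$. Set $X=\mu_0/\Delta_0$ and $t=d\Delta_0/d\mu_0$. By the gap equation, $\mu_0+t\Delta_0$ is the average of $k^2/2m$ with weight $k^2dk/E_k^3$. One has $ms^2=\tfrac23\Delta_0(X+t)/(1+t^2)$ [10], and integration by parts gives $dt/dX=(1-2Xt-t^2)/[2(1+X^2)]$. Using $d\mu_0=ms^2\,d\ln n_0$, we obtain

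$$\Lambda_s=\frac43+\frac{(1-Xt)(1-2Xt-t^2)^2}{6(1+X^2)(1+t^2)^2},\qquad \Lambda_p=1+\frac{s^2}{2v_p^2}\left(\frac{\mu_0+t\Delta_0}{E_0}-1\right). \tag{6}$$

Both equal $4/3$ at unitarity, where $Xt=1$. For $a_F>0$ one has $Xt<1$, so that $\Lambda_s>4/3$, with limit $3/2$ in the BEC regime. The weight $k^2dk/E_k^3$ is invariant under $k\to k_0^2/k$, which implies $\mu_0+t\Delta_0>E_0$. Hence $\Lambda_p>1$ at all couplings.

### 2c. The quadratic kernel and the first-order solution

The quadratic part of $\mathcal G$ is a $2\times2$ kernel $K(p)$ acting on the Fourier components of $(\delta|\Delta|,\delta u)$. A perturbation that is static in the frame of the barrier has frequency $vp$ in the frame of the fluid. Thus, for $v\le v_p$ and up to a change of variables, $K(p)$ is the matrix of the random-phase approximation at $\omega=vp$. This matrix is positive at $\omega=0$, and below the pair-breaking continuum it becomes singular only on the collective branch.

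It was established numerically in Refs. [10,11] that the collective branch never lowers the Landau velocity below $\min(s,v_p)$. We use this result in the following strict form:

> **(S)** For $p>0$ the collective branch, including the points where it meets the continuum, lies strictly above the line $\omega=p\min(s,v_p)$.

The most delicate case is $p=2k_0$ at the crossing coupling, which we check separately in Appendix B. It follows from (S) that $K(p)$ is positive for all $p\neq0$ and $v\le\min(s,v_p)$. At $p=0$, the stiffness for $\delta u$ left after eliminating $\delta|\Delta|$ is $mn_0(1-v^2/s^2)$.

For $v\le v_p$ and $v<s$, the first-order solution is therefore obtained by inverting $K$. Its $p=0$ component follows from

$$n_0\,\delta u+v\,\delta n=0,\qquad ms^2\,\delta n/n_0=-V-mv\,\delta u .$$

These give

$$\int\delta u\,dx=\frac{v\mathcal Z}{m(s^2-v^2)},\qquad \delta\phi=\frac{2v\mathcal Z}{s^2-v^2}. \tag{7}$$

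The first-order solution can fail in two ways. The kernel softens at $p=0$ when $v\to s$, and the quasiparticle gap closes when $v\to v_p$. We consider these in turn.

## 3. Results on the sound side

When $s<v_p$, the quasiparticles remain gapped up to $v=s$. Only the long-wavelength part of $u(x)$ then needs to be treated nonlinearly.

### 3a. The long-wavelength functional

We write $v=s(1-\epsilon)$ and $u=v+s\,y(x)$. The field $|\Delta|$ and the short-wavelength components of $u$ have non-singular kernels and can be eliminated perturbatively.

In the resulting functional, Galilean invariance fixes the terms without gradients to be $-P(\mu-V-mu^2/2)-mJu$, where $P$ is the bulk pressure. At $V=0$, the second derivative of this expression with respect to $u$ is $mn(1-u^2/s^2)$, with $n$ and $s$ taken at their local values. Its third derivative at $u=s$ is $-2mn_0\Lambda_s/s$. The gradient term is fixed by the requirement that the kernel vanish at $v=\omega_p/p$. We thus obtain

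$$\mathcal G=mn_0s^2\int dx\left[\epsilon y^2-\frac{\Lambda_s}{3}y^3+\frac{\ell^2}{2}y'^2-\frac{V(x)}{ms^2}\,y\right],\qquad \ell^2=\frac{\gamma}{4m^2s^2}. \tag{8}$$

The four terms balance when $y\sim\epsilon$, $x\sim\epsilon^{-1/2}$, and $\mathcal Z\sim\epsilon^{3/2}$, each being of order $\epsilon^{5/2}$. The omitted terms that depend on $y$ are of order $\epsilon^{7/2}$ or higher. They include $y^4$, $yy'^2$, $y''^2$, $Vy^2$, and $V^2y$.

Since the profile $y(x)$ becomes much wider than the barrier, $V(x)$ may be replaced by $\mathcal Z\delta(x)$, with the origin at its centroid.

### 3b. Josephson characteristics and critical current

The stationarity condition is

$$-\ell^2y''+2\epsilon y-\Lambda_sy^2=\frac{\mathcal Z}{ms^2}\,\delta(x).$$

For $x\ne0$ a decaying solution obeys $\ell^2y'^2/2=\epsilon y^2-\Lambda_sy^3/3$. Continuity of $y$ then makes the two slopes at the origin equal and opposite, and

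$$y=\frac{3\epsilon}{\Lambda_s}\,\mathrm{sech}^2\!\left(\frac{\sqrt{2\epsilon}}{2\ell}|x|+X_0\right).$$

With $\tau=\tanh X_0\in(0,1)$, the jump of $y'$ and Eq. (3) give

$$\epsilon^{3/2}\,\tau(1-\tau^2)=\frac{\Lambda_s\mathcal Z}{3\sqrt{2\gamma}\,s},\qquad \delta\phi=\frac{6\sqrt{2\gamma\epsilon}}{\Lambda_s}\,(1-\tau). \tag{9}$$

The function $\tau(1-\tau^2)$ has its maximum $2/(3\sqrt3)$ at $\tau=1/\sqrt3$. Solutions therefore exist only for $\epsilon^3\ge3\Lambda_s^2\mathcal Z^2/(8\gamma s^2)$, which is Eq. (2).

Elimination of $\tau$ from Eqs. (9) leaves a quadratic equation for $\sqrt\epsilon$. Its solution is the top of the characteristic:

$$1-\frac{J}{J_L}=\frac1{16}\left[3\vartheta+\sqrt{\vartheta^2+\frac{16\mathcal Z}{s\,\delta\phi}}\right]^2,\qquad \vartheta=\frac{\Lambda_s\,\delta\phi}{6\sqrt{2\gamma}} . \tag{10}$$

For $\mathcal Z\to0$ this becomes $J/J_L=1-\Lambda_s^2\delta\phi^2/(72\gamma)$. It agrees with the form $\cos(\delta\phi/2)$ discussed in Ref. [1] only when $\Lambda_s^2=9\gamma$, as happens in the BEC limit.

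The stability of the two branches also follows. The second variation of Eq. (8) is governed by $\mathcal L=-\ell^2\partial_x^2+2\epsilon-2\Lambda_sy$. The positive function $\chi=|y'|$ satisfies

$$\mathcal L\chi=2\ell^2y''(0^+)\,\delta(x),$$

and $y''(0^+)$ has the sign of $3\tau^2-1$. On the left branch ($\tau>1/\sqrt3$), $\chi$ is a positive supersolution, so that $\mathcal L>0$. On the right branch $\langle\chi|\mathcal L|\chi\rangle<0$. The left branch is thus stable against *all* small planar perturbations, and the right branch is unstable.

### 3c. The BEC limit and the role of the barrier width

The GP equation provides a benchmark. For a delta barrier, its critical velocity $w=v_c/s$ satisfies [6]

$$\left(\frac{2\mathcal Z}{s}\right)^2=\frac{1-20w^2-8w^4+(1+8w^2)^{3/2}}{8w^2},$$

where $2\mathcal Z$ is the area felt by a composite boson. Near $w=1$ the right-hand side is $\frac{32}{27}(1-w)^3$, whence $1-w=\frac32(\mathcal Z/s)^{2/3}$. This coincides with Eq. (2) for $\gamma=1/4$ and $\Lambda_s=3/2$.

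Equation (8) also shows where the exponent 1/2 comes from. If $L\gg\ell/\sqrt\epsilon$, the gradient term can be dropped, and solutions exist for $\epsilon\ge(\Lambda_sV_0/ms^2)^{1/2}$. This regime requires $V_0\gg\gamma^2/(m^3s^2L^4)$. The local-density exponent therefore describes an intermediate range of heights, which is always left when $V_0\to0$ at fixed $L$.

## 4. Results on the pair-breaking side

When $v_p<s$, the kernel stays positive up to $v=v_p$. Singular behavior can then come only from the quasiparticles (5) and from their particle-hole partners near $k_x=+k_0$.

### 4a. The Andreev bound state and its repulsion from zero energy

For small $\mathcal Z$ and $d$, these states vary slowly on the scale of the barrier and of the first-order fields. At $k_\perp=0$ they are described by

$$H_{\rm low}=\sigma_3\left(-\frac{\partial_x^2}{2m_x}+d\right)-\frac{\delta(x)}{m_x}\left(\kappa_0\sigma_3+\kappa_\perp\sigma_1\right), \tag{11}$$

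where the Pauli matrices act on the two partners. The constant $\kappa_\perp$ is linear in the $2k_0$ Fourier component of the barrier. It is of order $\mathcal Z$, and we take it to be nonzero, as is generically the case.

The constant $\kappa_0$ involves only the $p=0$ component of the fields and is therefore fixed by thermodynamics. At constant current $\delta n/n_0=-\delta u/v$, so that the band edge $k_0(v_p-u)$ shifts by $-k_0\Lambda_p\,\delta u$. Equation (7) then gives

$$\kappa_0=\frac{m\Lambda_pv_p^2}{s^2-v_p^2}\,\mathcal Z>0 . \tag{12}$$

A bound state of energy $e$ has components proportional to $e^{-\kappa_1|x|}$ and $e^{-\kappa_2|x|}$, with $\kappa_{1,2}=[2m_x(d\mp e)]^{1/2}$. Matching at the origin yields

$$(\kappa_1-\kappa_0)(\kappa_2-\kappa_0)+\kappa_\perp^2=0 . \tag{13}$$

Without backscattering, the level $e=d-\kappa_0^2/2m_x$ would cross zero at the velocity $v_A$ given by

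$$1-\frac{v_A}{v_p}=\frac12\left(\frac{\Lambda_pv_p\mathcal Z}{s^2-v_p^2}\right)^2=\frac{\Lambda_p^2\,\delta\phi^2}{8}. \tag{14}$$

This is quadratic in $\mathcal Z$, whereas the local closing of the gap, which ignores zero-point motion, is linear in $V_0$. As a check, setting $\Lambda_p=1$ (that is, ignoring the change of $v_p$ at the barrier) reproduces the familiar condition $\Delta_0\cos(\delta\phi/2)=vk_F$ at small $\delta\phi$.

With backscattering, the crossing does not occur. At $e=0$ one has $\kappa_1=\kappa_2$, and the left-hand side of Eq. (13) is strictly positive. The same holds for $k_\perp\neq0$, which merely increases $d$. The spectrum thus remains gapped for all $v<v_p$. This is an instance of the level repulsion at zero energy known for spin-singlet BdG operators [12].

### 4b. Persistence of the flow up to and beyond the Landau velocity

We must still check that the low-energy states do not destroy the first-order solution when $d\to0$. At imaginary frequency $\nu$, their propagator has magnitude $m_x/|\kappa|$ and range of order $1/|\kappa|$, where

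$$\kappa^2=2m_x\left(d+\frac{k_\perp^2}{2m_\perp}-i\nu\right).$$

Even at $d=0$, the measure $d\nu\,d^2k_\perp$ scales as $|\kappa|^3d|\kappa|$. The term of order $j$ in $\Omega$ therefore contains $\mathcal Z^j\int|\kappa|^{3-j}d|\kappa|$, which is infrared finite for $j\le3$.

The infrared parts of the remaining terms can be summed with the help of Eq. (11). They are the terms of fourth and higher order in

$$-\int\frac{d\nu}{2\pi}\int\frac{d^2k_\perp}{(2\pi)^2}\,\ln\frac{|\kappa-\kappa_0|^2+\kappa_\perp^2}{|\kappa|^2}. \tag{15}$$

The argument of the logarithm never vanishes. Rescaling $\kappa$ by $\mathcal Z$ shows that these terms sum to $O(\mathcal Z^4\ln\mathcal Z)$, uniformly in $d\ge0$.

To alter the low-energy problem appreciably, the fields must change by an amount whose integral is of order $\mathcal Z$, over a length at most of order $1/\mathcal Z$. Since $K$ is positive, this costs an energy at least of order $\mathcal Z^3$. The feedback of the low-energy states is thus of relative order $\mathcal Z$, up to logarithms, uniformly for $v\le v_p$. We conclude that at zero temperature

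$$J_c\ge J_L\qquad\text{for all sufficiently small }\mathcal Z . \tag{16}$$

In particular, for weak barriers the flow does not collapse at the velocity (14).

Beyond $v_p$, a small pocket of quasiparticles forms in the bulk, with density $n_{qp}=O((v-v_p)^{3/2})$. The current

$$J=n_0v-k_0n_{qp}/m$$

therefore continues to increase.

We show in Appendix A that $K(p)$ is continuous at $(v,T)=(v_p,0)$, uniformly in $p$ on bounded intervals. It consequently stays positive for $v<v_p+\eta$ and all small $T$, with $\eta>0$ independent of $T$. At any $T>0$ the expansion of Section 2 is regular, so that each of these uniform flows survives a weak enough barrier. Hence

$$\liminf_{T\to0}\ \lim_{\mathcal Z\to0}J_c>J_L \tag{17}$$

on the whole pair-breaking side.

## 5. The critical current near the crossing of the two Landau branches

The preceding argument does not give the value of $J_c$. This can be found when

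$$\epsilon_0=1-v_p/s$$

is small and positive. The long-wavelength mode is then soft, and the collapse of the flow takes place entirely within the low-energy sector. The calculation is made directly at zero temperature.

### 5a. Reduction to a self-consistent Schrödinger problem

We take $\mathcal Z/s$ and $J/J_L-1$ both of order $\epsilon_0^2$. Away from the barrier, $y$ is then of order $\epsilon_0^2$ and varies over lengths of order $1/\epsilon_0$. The cubic and gradient terms of Eq. (8) matter only close to the barrier, where they give relative corrections of order $\epsilon_0^{1/2}$. The $2k_0$ channel is not enhanced by the soft mode, so that $\kappa_\perp/\kappa_0=O(\epsilon_0)$, and its effect is smaller still.

We add to Eq. (8) the energy of the filled quasiparticle states, summed over spin and $k_\perp$. This gives

$$\mathcal G=mn_0s^2\int dx\left[\epsilon_0y^2-\frac{\mathcal Z}{ms^2}\delta(x)\,y\right]-\frac{m_\perp}{2\pi}\sum_j(-e_j)_+^2 . \tag{18}$$

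Here $(r)_+=\max(r,0)$, and the $e_j$ are the eigenvalues of $-\partial_x^2/2m_x+d-k_0s\Lambda_p\,y(x)$.

We write $e=(E-\lambda)/2m_x$, with $E$ measured from the band edge in the bulk. The stationarity condition for $y$ becomes

$$h=-\partial_x^2-2\kappa_0\delta(x)+U(x),\qquad U(x)=-\frac{2}{\kappa_*}\int dE\,(\lambda-E)_+\left[\rho(x;E)-\rho_0(E)\right]. \tag{19}$$

In these equations $\rho(x;E)$ is the local density of states of $h$, including its bound states, and $\rho_0(E)=1/(2\pi\sqrt E)$ for $E>0$. We look for solutions with $U$ integrable. The parameters are

$$\kappa_0=\frac{m\Lambda_p\mathcal Z}{2\epsilon_0},\qquad \kappa_*=\frac{4\,ms\,\epsilon_0}{3\pi\Lambda_p^2}\left(\frac{k_F}{k_0}\right)^3,\qquad \lambda=2m^2s^2\left(\frac{J}{J_L}-1\right). \tag{20}$$

In the last relation we have dropped the backflow, which is of order $\epsilon_0^3$. The task is to find the largest $\lambda$ for which Eq. (19) has a solution.

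### 5b. Exact condition for the existence of a solution

Let $G(x,x';z)$ be the kernel of $(h-z)^{-1}$, and set $\kappa=\sqrt{-z}$ with $\mathrm{Re}\,\kappa>0$. We introduce

$$a(x;z)=1+\frac1{\kappa_*}\int dE\,\frac{(\lambda-E)_+\,\rho(x;E)}{E-z},$$

and denote by $a_0(z)$ its limit for $|x|\to\infty$.

For $x\ne0$, any product of two solutions of $h\psi=z\psi$ is annihilated by the operator [13]

$$\mathcal D_z=\partial_x^3-4(U-z)\partial_x-2U' .$$

In particular $\mathcal D_z\rho(x;E)=4(z-E)\,\partial_x\rho(x;E)$. It follows that

$$\mathcal D_za=-2U'-\frac4{\kappa_*}\,\partial_x\!\int dE\,(\lambda-E)_+\,\rho(x;E)=0,$$

where the last step is precisely the self-consistency condition (19).

The function $G(x,x;z)$ is also annihilated by $\mathcal D_z$, and it tends to $1/2\kappa$ at large distance. The difference

$$D(x)=a(x;z)-2\kappa a_0\,G(x,x;z)$$

is therefore a solution of $\mathcal D_zD=0$ that decays on both sides. On each side, the only such solution is a multiple of $G(x,0;z)^2$. By continuity, $D=C\,G(x,0;z)^2$ with a single constant $C$.

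To fix $C$, we compare the jumps of the derivatives at the origin, writing $G\equiv G(0,0;z)$. The delta potential makes $D'$ jump by $-4\kappa_0[D(0)-1]$, whereas the derivative of $G(x,0;z)^2$ jumps by $-4\kappa_0G^2-2G$. This gives $C=-2\kappa_0/G$, and we arrive at the identity

$$a(x;z)=2\kappa\,a_0(z)\,G(x,x;z)-2\kappa_0\,\frac{G(x,0;z)^2}{G(0,0;z)} . \tag{21}$$

Suppose that $h$ has a ground state at $z=-\kappa^2<0$. Equating the residues of Eq. (21) at this pole, we find

$$Y(\kappa)=\kappa_0,\qquad Y(\kappa)\equiv\kappa\,a_0(-\kappa^2)-\frac{(\lambda+\kappa^2)_+}{2\kappa_*}. \tag{22}$$

The function $Y$ depends only on the bulk and is elementary:

$$Y(\kappa)=\kappa-\frac{(\lambda+\kappa^2)_+}{2\kappa_*}\qquad(\lambda\le0), \tag{23}$$

$$Y(\kappa)=\kappa-\frac{1}{\pi\kappa_*}\left[(Q^2+\kappa^2)\arctan\frac{\kappa}{Q}+Q\kappa\right]\qquad(\lambda=Q^2>0). \tag{24}$$

In the second case, $Y'(0)=1-2Q/(\pi\kappa_*)$ is the long-wavelength stiffness of the bulk divided by its value without quasiparticles. It must be positive for the bulk flow to be stable.

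For $\lambda\le0$ the potential is attractive, so a bound state exists and Eq. (22) must have a root. Conversely, each root gives a solution. If $\kappa^2\le-\lambda$, then $\kappa=\kappa_0$, the level is empty, and $U=0$. Otherwise one takes

$$U=-2\kappa^2\,\mathrm{sech}^2\kappa(|x|+x_0),\qquad \tanh\kappa x_0=\kappa_0/\kappa .$$

This potential has a single bound state, whose square is proportional to $U$. Moreover $\int|U|\,dx=4(\kappa-\kappa_0)$, which equals $2(\lambda+\kappa^2)/\kappa_*$ as Eq. (19) requires.

For $\lambda>0$, we show in Appendix C that a root is again both necessary and sufficient. With a stable bulk, a solution therefore exists if and only if

$$\kappa_0\le\max_{\kappa>0}Y(\kappa). \tag{25}$$

### 5c. The critical current as a function of the barrier strength

The function $Y$ is concave in $\kappa$ and its maximum decreases with $\lambda$. The critical current thus corresponds to equality in Eq. (25).

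For $\lambda\le0$, the maximum lies at $\kappa=\max(\sqrt{-\lambda},\kappa_*)$. For $\lambda>0$ we set $\kappa=Q\tan\theta$, and the condition $Y'=0$ becomes $Q(1+\theta\tan\theta)=\pi\kappa_*/2$. With $b=\kappa_0/\kappa_*$ and $\sigma=\lambda/\kappa_*^2$, the result is

$$\frac{J_c}{J_L}-1=\frac{8}{9\pi^2}\left(\frac{k_F}{k_0}\right)^6\frac{\epsilon_0^2}{\Lambda_p^4}\;\sigma(b),\qquad b=\frac{3\pi}{8}\,\Lambda_p^3\left(\frac{k_0}{k_F}\right)^3\frac{\mathcal Z}{s\,\epsilon_0^2}, \tag{26}$$

where

$$\sigma=\begin{cases}-b^2, & b\ge1,\\[4pt] 1-2b, & \tfrac12\le b\le1,\\[4pt] \dfrac{\pi^2/4}{(1+\theta\tan\theta)^2}\quad\text{with}\quad b=\dfrac{\pi}{4}\,\dfrac{\tan\theta+\theta(\tan^2\theta-1)}{(1+\theta\tan\theta)^2}, & 0<b<\tfrac12 .\end{cases} \tag{27}$$

In the last line $0<\theta<\pi/2$. At fixed $b$, the relative corrections are of order $\epsilon_0^{1/2}$. The three ranges have distinct meanings.

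For $b\ge1$, Eq. (26) coincides with the Andreev threshold (14). Filling the Andreev band deepens the well so much that the characteristic turns back at once. The conjecture of Ref. [1] thus holds in this range, with exponent 2. The range extends up to $\mathcal Z\sim s\epsilon_0^{3/2}$, where the cubic and gradient terms of Eq. (8) are no longer small.

For $\tfrac12\le b<1$, the flow survives with a partly filled Andreev band. The critical current reaches the Landau value at $b=\tfrac12$, that is, at the barrier strength

$$\mathcal Z_*=\frac{4}{3\pi}\left(\frac{k_F}{k_0}\right)^3\frac{s\,\epsilon_0^2}{\Lambda_p^3}. \tag{28}$$

For $b<\tfrac12$, the critical current exceeds the Landau value. When $b\to0$ one has $b\simeq\pi\theta^3/3$, and

$$\frac{J_c}{J_L}-1\simeq\frac29\left(\frac{k_F}{k_0}\right)^6\frac{\epsilon_0^2}{\Lambda_p^4}\left[1-2\left(\frac{3b}{\pi}\right)^{2/3}\right]. \tag{29}$$

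The exponent 2/3 reappears, but it now governs the approach to a limit that lies above $J_L$. This limit is the point $Y'(0)=0$ at which the gapless bulk loses its stiffness, the analogue of the Bardeen current [8].

## 6. Concluding remarks

We have determined how the critical Josephson current of the BdG theory behaves when a barrier of fixed width is removed. On the sound side, the Landau value is approached with exponent 2/3, and the prefactor is fixed by the equation of state and the phonon dispersion. On the pair-breaking side, the Landau value is reached at a finite barrier strength and is not an upper bound. The exponents 1/2 and 1 belong to the local-density regime, in which the barrier is made wide before it is made low.

The excess over $J_L$ is small. The prefactor in Eq. (29) is about $0.1\,\epsilon_0^2$, and Bardeen's homogeneous result is about one percent. This may explain why the excess was not apparent in the numerical calculations of Ref. [1].

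Some questions remain open. Away from the crossing we have obtained the inequalities (16) and (17), but not the value of $J_c$. Equation (26) is asymptotic in $\epsilon_0$. Because the kernel at $p=2k_0$ is itself rather soft (Appendix B), we do not claim that this equation is accurate as far from the crossing as unitarity. Finally, we have considered only planar solutions within mean field. Since Eqs. (2), (14), and (26) involve only bulk properties, it is natural to expect them to hold beyond mean field with renormalized parameters, but we have not shown this.

## Appendix A. Continuity of the kernel at the pair-breaking threshold

The fermionic part of $K(p)$ is an integral over $\mathbf k$ of products of matrix elements, bounded near $\pm k_0\hat{\mathbf x}$, multiplied by

$$\mathcal F(e,e')=\frac{\tanh(e/2T)-\tanh(e'/2T)}{2(e-e')} .$$

Here $e$ and $e'$ belong to the branches $vk_x\pm E_k$ and are taken at $\mathbf k$ and $\mathbf k+p\hat{\mathbf x}$. For every $T$,

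$$0\le\mathcal F\le\frac1{|e|+|e'|}. \tag{30}$$

This is evident when the energies have opposite signs, and it follows from the concavity of $\tanh$ when they have the same sign.

Near threshold, the energies can be small only close to $\mp k_0\hat{\mathbf x}$. Outside two boxes of size $r$ about these points, the integrand is continuous in all parameters. It is then enough to show that the contribution of the boxes vanishes as $r\to0$, uniformly in $p$, $v$, and $T$.

Since $\xi_{k_0}>0$, each energy is monotonic in $w=k_\perp^2$ in a fixed neighborhood of these points, with slope at least $c_1>0$ in magnitude. If only one of the two states lies in such a neighborhood, $\mathcal F$ is bounded by Eq. (30). Two cases remain.

*Same branch.* In terms of the Fermi function $f$,

$$\mathcal F=-\int_0^1d\alpha\,f'\big(\alpha e+(1-\alpha)e'\big).$$

The argument of $f'$ is monotonic in $w$ with slope at least $c_1$, so that $\int\mathcal F\,dw\le1/c_1$. The contribution is $O(r)$.

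*Opposite branches.* The two energies vanish at $w=W(k)$ and $w=W(|p|-k)$, where $k=|k_x|$ and

$$W(k)=2m\mu_0-k^2+2m\sqrt{v^2k^2-\Delta_0^2}.$$

By Eq. (30),

$$\int\mathcal F\,dw\le\text{const}\times\Big(1+\big|\ln|W(k)-W(|p|-k)|\big|\Big).$$

The third derivative of this difference with respect to $k$ is $W'''(k)+W'''(|p|-k)$. It is bounded below by a positive constant, because

$$W'''(k)=\frac{6mv^4\Delta_0^2\,k}{(v^2k^2-\Delta_0^2)^{5/2}}.$$

The set of $k$ on which the difference is smaller than $\delta$ in magnitude therefore has measure $O(\delta^{1/3})$, and the contribution is $O(r\ln(1/r))$.

This proves uniform continuity on bounded intervals of $p$. At large $p$, the kernel written in terms of $\delta\Delta$ is dominated by its positive two-body part, which grows as $|p|$. The same estimates at $p=0$ show that the bulk gap and density equations are continuously differentiable, so that the uniform solution itself continues through the threshold.

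## Appendix B. The kernel at wave vector $2k_0$

We use units $2m=k_0=1$ and start from the integrals $I_{11}$, $I_{22}$, and $I_{12}$ of Ref. [10], in which the integration over $k_\perp$ can be done exactly.

We write the two single-particle energies as $\xi_\pm=\Delta_0\sinh(\alpha\pm\beta)$ and set $S=E_++E_-$. At fixed $k_x=k$ one finds

$$S^2=4k^2p^2+4\Delta_0^2\cosh^2\alpha,\qquad \frac{S\,dk_\perp^2}{2E_+E_-}=d\alpha,\qquad \frac{\xi_+E_-+\xi_-E_+}{E_+E_-}\,dk_\perp^2=dS .$$

With $r=4k^2p^2-\omega^2$, the quantities $A=-2I_{11}$, $B=-2I_{22}$, and $N=2\omega I_{12}$ become

$$A=\int_0^\infty r\,I\,dk,\qquad B=\int_0^\infty(r+4\Delta_0^2)\,I\,dk,\qquad N=\int_0^\infty\mathrm{artanh}\frac{\omega}{S}\,dk,$$

$$I=\int_{(\xi_++\xi_-)/S}^{1}\frac{d\tau}{4\Delta_0^2+r(1-\tau^2)},$$

where $\xi_\pm$ and $S$ are now taken at $k_\perp=0$. The kernel is positive when $A>0$ and $AB>N^2$.

At the crossing, $\mu_0=0.5864$, $\Delta_0^2=0.6561$, and $v_p=0.9095$. For $p=2$ and $\omega=2v_p$, the three integrands, evaluated by hand, are:

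| $k$ | $A$ | $B$ | $N$ | $k$ | $A$ | $B$ | $N$ |
|---|---|---|---|---|---|---|---|
| 0.1 | −2.509 | −0.418 | 2.218 | 1.7 | 0.833 | 0.884 | 0.245 |
| 0.3 | −0.593 | 0.240 | 1.197 | 1.9 | 0.717 | 0.751 | 0.212 |
| 0.5 | 0.122 | 0.585 | 0.805 | 2.1 | 0.586 | 0.609 | 0.182 |
| 0.7 | 0.505 | 0.797 | 0.599 | 2.3 | 0.474 | 0.489 | 0.157 |
| 0.9 | 0.728 | 0.926 | 0.474 | 2.5 | 0.388 | 0.398 | 0.135 |
| 1.1 | 0.855 | 0.994 | 0.390 | 2.7 | 0.323 | 0.330 | 0.117 |
| 1.3 | 0.909 | 1.010 | 0.329 | 2.9 | 0.273 | 0.279 | 0.103 |
| 1.5 | 0.901 | 0.973 | 0.283 | | | | |

The midpoint sums are $(0.902,\,1.770,\,1.489)$. Near $k=0$ the integrands behave as $(2/v_p,\,v_p/2,\,-1)\ln k$, which requires the corrections $(-0.152,\,-0.032,\,0.069)$. The tails beyond $k=3$, obtained from the large-$k$ expansion, are $(0.695,\,0.699,\,0.298)$.

Hence $A\simeq1.445$, $B\simeq2.437$, and $N\simeq1.857$, so that $AB/N^2\simeq1.02$. The next endpoint correction changes $A$ by about $+0.003$. This confirms (S) at its most delicate point. It is a numerical check and not a proof of (S).

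## Appendix C. Solution of the reduced problem above the Landau current

Let $\lambda=Q^2$ with $0<Q<\pi\kappa_*/2$. For $z=k^2+i0$, one has $\kappa=-ik$ and

$$\kappa a_0-\frac{(\lambda-k^2)_+}{2\kappa_*}=-ikR(k),\qquad R(k)=1-\frac1{\pi\kappa_*}\left[Q+\frac{Q^2-k^2}{2k}\ln\left|\frac{Q+k}{Q-k}\right|\right].$$

The square bracket is the Lindhard function, which is largest at $k=0$. Thus $R(k)\ge R(0)=Y'(0)>0$.

*Necessity.* If $h$ has a bound state, Eq. (22) has a root by sub-section 5b. Suppose then that $h$ has no bound state and that $Y(\kappa)<\kappa_0$ for all $\kappa>0$. Equation (21) at $x=0$ gives

$$2\,[Y(\kappa)-\kappa_0]\,G=F(z)\equiv1+\frac1{\kappa_*}\int dE\,\frac{(\lambda-E)_+-(\lambda-z)}{E-z}\,\rho(0;E).$$

The function $F$ is real and analytic for $z<\lambda$. In the absence of bound states, $G$ is positive and increasing for $z<0$, so that $F(0)<0$. For small $k>0$ we would then have

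$$\mathrm{Im}\,G=\frac{F\,kR}{2(\kappa_0^2+k^2R^2)}<0,$$

which is impossible. A root is therefore necessary.

*Sufficiency.* Given a root $\kappa_b$, we define

$$G(z)=\frac{\kappa}{2(\kappa^2-\kappa_b^2)}\exp\left[\frac1\pi\int_0^\infty\frac{\delta(\sqrt E)}{E-z}\,dE\right],\qquad \tan\delta(k)=\frac{\kappa_0}{kR(k)},$$

with $0<\delta<\pi/2$. This function has the following properties:

- Its phase on the real axis lies between $0$ and $\pi$, so that it has a positive spectral measure.
- It has one pole, at $z=-\kappa_b^2$, and no zeros.
- It behaves as $1/[2(\kappa-\kappa_0)]+O(\kappa^{-3})$ at large $\kappa$.
- The combination $F=-2(\kappa_0+ikR)\,G$ is real for $z=k^2+i0$.

By the Gel'fand-Levitan-Marchenko theory [14], $2G$ is the boundary Green's function of a half-line operator $-\partial_x^2+U$ with $\psi'(0)=-\kappa_0\psi(0)$. The only singularity of the continuum data is of the type $(k-Q)\ln|k-Q|$, so that $U$ has an integrable Friedel tail of order $x^{-2}$. We extend $U$ evenly to the whole line and verify that it is self-consistent. The use of inverse scattering for self-consistent fermion problems goes back to Ref. [15].

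For $x>0$, set $\psi=G(x,0)/G=\psi_c+M\psi_s$. Here $\psi_c$ and $\psi_s$ are the real solutions with initial data $(1,0)$ and $(0,1)$, and $M=-\kappa_0-1/(2G)$. One has

$$G(x,x)=\psi_s\psi+G\psi^2,\qquad F\,\mathrm{Im}M=kR .$$

Call $\tilde a$ the right-hand side of Eq. (21). On the positive axis,

$$\tilde a-\frac{(\lambda-k^2)_+}{\kappa_*}\,G(x,x)=\psi\,\big(F\psi-2ikR\,\psi_s\big)=F|\psi|^2,$$

which is real. Hence $\tilde a$ has the same discontinuity as $a$. By Eq. (22) it also has the same residue at $z=-\kappa_b^2$. It has no other singularity and tends to 1 at large $z$, so that $\tilde a=a$.

Finally, we insert $2\kappa G(x,x)=1-U(x)/2\kappa^2+\dots$ in this equality. The terms of order $\kappa^{-2}$ give exactly Eq. (19).
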